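\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}
\usepackage[margin=1.25in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\KK}{\mathbb K}
\newcommand{\HH}{\mathcal H}
\newcommand{\PP}{\mathcal P}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\dist}{dist}

\title{Spectral synthesis and covering dimension\\ for reproducing kernel Hilbert algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A reproducing kernel Hilbert algebra (RKHA) is a reproducing kernel Hilbert space whose pointwise product is bounded on its Hilbert space tensor square. We determine when such an algebra can have the ideal structure of $C(X)$, that is, spectral synthesis. A compact metrizable space $X$ is the spectrum of a unital RKHA with spectral synthesis iff its covering dimension is at most three. The kernel can be chosen real iff the dimension is at most two. For synthesis of order $m$ the exact thresholds are $2m+1$ and $2m$. The upper bounds hold for every unital Banach function algebra that is isomorphic to a Hilbert space, and assume no group, metric or smooth structure. We also show that $X$ carries a point-separating reproducing kernel Hilbert space of continuous functions that contains the constants and is a lattice iff $\dim X\le 2$.
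\end{abstract}

\section{Introduction}

In \cite{GM24}, Giannakis and Montgomery develop a Gelfand theory for reproducing kernel Hilbert algebras (RKHAs), starting from the algebras $\HH_\lambda$ that \cite{DG23} builds from a weight $\lambda$ on a dual group. They realize every compact subset of $\R^n$ as a spectrum, characterize the RKHAs for which closed sets are the spectra of their restrictions, and identify these restrictions with Banach algebra quotients. Such algebras are used as Hilbert space replacements for $C(X)$ in the operator theory of dynamical systems \cite{GM26}. These results leave out one basic property of $C(X)$, namely that every closed ideal is determined by its zero set. This property is called spectral synthesis, and it implies that every quotient is a restriction.

Synthesis has mostly been studied in particular families of algebras. In the Fourier algebra of $\R^n$ it fails for the sphere when $n\ge3$ \cite{Sch48}, the order of the failure is computed in \cite{Var66}, and it fails for some set in every nondiscrete locally compact abelian group \cite{Mal59}. Reiter, and Kobayashi and Sato, treated spheres for polynomial weights; see \cite{FKS24}. In particular the Sobolev algebras $H^s(\R^n)$ do not have synthesis for $n\ge3$. For ideals and synthesis in Sobolev spaces see also \cite{Kha84,AH96}. In the positive direction, $f\mapsto|f|$ is bounded on $H^s$ for $1<s<3/2$ \cite{BM91,Osw92}, and synthesis for $H^s(\mathbb T^2)$ follows in this range by truncation. Obstructions for general reproducing kernel Hilbert spaces (RKHSs), in terms of a given metric or a given class of smooth functions, appear in \cite{SS23}. For general Banach algebras there is no topological obstruction, since little Lipschitz algebras have synthesis on every compact metric space \cite{She64}.

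In this article we show that for Hilbert spaces there is a topological obstruction, and that on compact metrizable spaces it is the only one. Let $X$ be such a space, let $\dim X$ be its covering dimension, and let $m\ge1$. Synthesis of order $m$ is defined below, and order one is spectral synthesis. Theorems~\ref{thm:bound} and~\ref{thm:exist} together prove the following.
\begin{enumerate}[(i)]
\item \emph{$X$ is the spectrum of a unital RKHA with synthesis of order $m$ iff $\dim X\le 2m+1$.}
\item \emph{$X$ is the spectrum of such an RKHA with a real kernel iff $\dim X\le 2m$.}
\end{enumerate}
Thus the cube $[0,1]^3$ carries a Hilbert space with the same lattice of closed ideals as $C([0,1]^3)$, but no such algebra is closed under complex conjugation, and $[0,1]^4$ carries none at all. If $2\le\dim X<\infty$, the least possible orders in (i) and (ii) are $\lfloor\dim X/2\rfloor$ and $\lceil\dim X/2\rceil$, so their sum recovers the dimension. The upper bounds hold for all compact Hausdorff spaces and only use that the Hilbert space is closed under products. Our existence proof uses metrizability.

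In section~\ref{sec:bound} we prove the upper bounds. As in Malliavin's proof \cite{Mal59}, the aim is to make sense of a functional $\delta^{(m)}(f)$. We obtain it by combining a Hilbert--Schmidt estimate with the averaging over directions used in projection theorems \cite{Kau68}. In the complex case the required elements come from the Oka principle, as in the computation of stable ranks in \cite{CS85}.

In section~\ref{sec:exist} we construct the algebras. They are defined by local polynomial approximation, as Besov spaces can be \cite{Dor85}, on a partial product in the sense of Pasynkov \cite{Pas65}. To gain the extra dimension in (i), we take polynomials in rough complex coordinates. These are given by a lacunary series of the kind used in \cite{Ass83}, and are chosen so that at no scale does a polynomial vanish along a hypersurface. Finally, theorem~\ref{thm:lattice} applies both methods to RKHSs that are closed under $f\mapsto\max(f,0)$.

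\subsection{Results from Banach algebra theory and dimension theory}

Throughout, $X$ is a nonempty compact Hausdorff space and $m\ge1$ is an integer. An RKHS $\HH$ is an \textbf{RKHA} if pointwise multiplication extends to a bounded operator $\Delta^*\colon\HH\otimes\HH\to\HH$. The restriction of an RKHS to a subset $E$, with the quotient norm, is denoted $\HH(E)$. Restrictions of RKHAs are RKHAs \cite[Proposition 3.1]{GM24}.

\begin{defn}
A \textbf{Hilbert function algebra} on $X$ is an RKHS $\HH\subset C(X)$ that contains the constants, separates points and is closed under pointwise multiplication. For $E\subset X$ closed, let $I(E)$ be the ideal of functions in $\HH$ that vanish on $E$, and let $J(E)$ be the closure of the ideal of those that vanish near $E$. We say that $\HH$ has \textbf{synthesis of order $m$} if
$$f^m\in J(E)\qquad\text{for all closed }E\subset X\text{ and all }f\in I(E).$$
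\end{defn}

This is the weak spectral synthesis of \cite{War87} with a uniform exponent. By the closed graph and uniform boundedness theorems, every RKHS in $C(X)$ has a bounded kernel, and a Hilbert function algebra is a Banach algebra in an equivalent norm. Conversely, every unital semisimple commutative Banach algebra that is isomorphic to a Hilbert space is a Hilbert function algebra on its spectrum. We write $\sigma(\HH)$ for the spectrum and record some standard consequences of synthesis.

\begin{lem}\label{lem:basic}
Let $\HH$ be a Hilbert function algebra on $X$ with synthesis of order $m$.
\begin{enumerate}[(i)]
\item $\sigma(\HH(E))=E$ for every nonempty closed $E\subset X$. In particular $\sigma(\HH)=X$.
\item For $E$ closed, the common zero set of $I(E)$ is $E$.
\item If $I$ is a closed ideal with common zero set $E$, then $f^m\in I$ for all $f\in I(E)$.
\end{enumerate}
\end{lem}

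\begin{proof}
(i) Synthesis of order $m$ passes to $\HH(E)$, so we may take $E=X$. Let $\chi$ be a character. If every point had a function vanishing near it and not annihilated by $\chi$, a finite product of these functions would be zero and not annihilated by $\chi$. Hence $\chi$ annihilates some $J(\{x\})$, and $(\chi(f)-f(x))^m=0$ for all $f$.

(ii) Let $y\notin E$. For $x\in E$ take $f$ with $f(x)=0\ne f(y)$. Approximating $f^m$ gives a function that vanishes near $x$ and not at $y$. A finite product of such functions vanishes on $E$ and not at $y$.

(iii) Let $g\ne0$ vanish near $E$, and let $F$ be its support. The ideal $I|_F$ of $\HH(F)$ has no common zero, so by (i) some $h\in I$ equals $1$ on $F$. Then $g=gh\in I$. Therefore $J(E)\subset I$.
\end{proof}

For $m=1$ it follows that $E\mapsto I(E)$ is a bijection from closed sets to closed ideals. Conversely, if this map is a bijection then (ii) holds, so $J(E)$ has zero set $E$ and must equal $I(E)$.

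We use three classical theorems.
\begin{enumerate}[(a)]
\item (Alexandroff, Borsuk; see \cite{Eng78}.) If $\dim X\ge q\ge1$, then there are a closed set $E\subset X$ and a continuous map $\phi\colon E\to S^{q-1}$ such that no map homotopic to $\phi$ extends to a continuous map $X\to S^{q-1}$.
\item (Novodvorskii, Taylor \cite{Nov67,Tay76}; see also \cite[Section 6]{Nic11}.) If $B$ is a unital commutative complex Banach algebra, then every continuous map $\sigma(B)\to\CC^N\setminus\{0\}$ is homotopic in $\CC^N\setminus\{0\}$ to the Gelfand transform of an element of $B^N$.
\item (Hurewicz \cite{Hur33}.) If $X$ is metrizable and $\dim X\le n$, then there is a continuous map $X\to\R^n$ with totally disconnected fibers.
\end{enumerate}

\section{The dimension bound}\label{sec:bound}

\begin{thm}\label{thm:bound}
Let $\HH$ be a Hilbert function algebra on a compact Hausdorff space $X$ with synthesis of order $m$. Then $\dim X\le2m+1$. If the real-valued elements of $\HH$ separate points, in particular if the kernel is real, then $\dim X\le2m$.
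\end{thm}

We treat both statements together. Let $(\KK,N)$ be either $(\R,2m+1)$ or $(\CC,m+1)$. In both cases the real dimensions of $\KK^N$ and $\KK$ differ by $2m$. We write $\theta\cdot w=\sum_i\theta_iw_i$, and $H^m(\KK)$ for the $L^2$ Sobolev space on the line or the plane.

\begin{lem}\label{lem:HS}
Let $\HH\subset C(X)$ be an RKHS, let $w\colon X\to\KK^N$ be continuous, and let $\mu$ be a positive Radon measure on $X$ such that $w_*\mu$ is Lebesgue measure on a ball. Then for almost every unit vector $\theta\in\KK^N$, the formula
$$T_\theta h=(\theta\cdot w)_*(h\mu)$$
defines a Hilbert--Schmidt operator $T_\theta\colon\HH\to H^m(\KK)$.
\end{lem}

\begin{proof}
By Cauchy--Schwarz, $w_*(h\mu)$ has a density $Sh\in L^2(\KK^N)$ with $\norm{Sh}_2\le\norm h_{L^2(\mu)}$. Let $(e_i)$ be an orthonormal basis of $\HH$ and $k$ the kernel. Bessel's inequality, applied to finite partial sums, gives
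\begin{equation}\label{eq:trace}
\sum_i\norm{e_i}^2_{L^2(\mu)}\le\mu(X)\sup_xk(x,x)<\infty .
\end{equation}
Take Fourier transforms with respect to the pairing $\operatorname{Re}(\xi\cdot z)$. Then $\widehat{T_\theta h}(t)=\widehat{Sh}(t\theta)$ for $t\in\KK$. By polar coordinates and the Plancherel theorem,
$$\int_{|\theta|=1}\sum_i\int_\KK|\widehat{T_\theta e_i}(t)|^2|t|^{2m}\,dt\,d\theta=c\sum_i\norm{Se_i}_2^2<\infty .$$
Hence the inner sum is finite for almost every $\theta$. The frequencies $|t|\le1$ are controlled by \eqref{eq:trace}, because $|\widehat{T_\theta e_i}(t)|^2\le\mu(X)\norm{e_i}^2_{L^2(\mu)}$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:bound}]
Take $\KK=\CC$ for the first statement and $\KK=\R$ for the second. Let $q=\dim_\R\KK^N$, and suppose that $\dim X\ge q$. Choose $E$ and $\phi$ as in (a). There is a $\KK^N$-valued $w\in\HH^N$ such that $w|_E$ is homotopic to $\phi$ in $\KK^N\setminus\{0\}$. For $\KK=\R$ this follows from the Stone--Weierstrass theorem. For $\KK=\CC$ it follows from (b), applied to $\HH(E)$, and lemma~\ref{lem:basic}(i).

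The range of $w$ contains every $a$ with $|a|<\min_E|w|$. Otherwise $(w-a)/|w-a|$ would extend a map homotopic to $\phi$. By the Hahn--Banach theorem, Lebesgue measure on a small closed ball about $0$ therefore lifts to a positive Radon measure $\mu$ on $X$. Fix $\theta$ as in lemma~\ref{lem:HS}, and put $T=T_\theta$ and $v=\theta\cdot w\in\HH$.

Let $D=\partial/\partial a$ on $\KK$, which is the Wirtinger derivative if $\KK=\CC$. For $0\le l\le m$ the operator $D^lT\colon\HH\to L^2(\KK)$ is Hilbert--Schmidt. So there is a separably valued $\xi_l\in L^2(\KK;\HH^*)$ such that, for each $h\in\HH$,
\begin{equation}\label{eq:xi}
\xi_l(a)(h)=(D^lTh)(a)\qquad\text{for almost every }a .
\end{equation}
Differentiating the identity $T(vh)(a)=a\,Th(a)$ gives, with $\xi_{-1}=0$,
\begin{equation}\label{eq:jordan}
\xi_l(a)\big((v-a)h\big)=l\,\xi_{l-1}(a)(h),\qquad 0\le l\le m .
\end{equation}
Both sides are separably valued as functions from $\KK$ to $\HH^*$. Hence \eqref{eq:jordan} holds for all $h$ outside a single null set of $a$. Since $T1\ne0$, we can choose $a$ outside this set with $\xi_0(a)(1)\ne0$. For $f=v-a$, iteration of \eqref{eq:jordan} yields
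$$\xi_m(a)(f^m)=m!\,\xi_0(a)(1)\ne0,\qquad\xi_m(a)(f^{m+1}h)=0\quad\text{for all }h\in\HH .$$
Thus $f^m\notin\overline{f^{m+1}\HH}$. This closed ideal has the same zero set as $f$, which contradicts lemma~\ref{lem:basic}(iii).
\end{proof}

\begin{exmp}
Let $\lambda$ be any strictly positive summable weight on $\mathbb Z^n$, $n\ge3$, for which $\HH_\lambda=\{f:\sum|\hat f|^2/\lambda<\infty\}\subset C(\mathbb T^n)$ is an algebra. The proof above, with $m=1$ and $w=(\cos x_1,\cos x_2,\cos x_3)$, produces a quotient of $\HH_\lambda$ with a nonzero nilpotent element. So for no choice of weight are all quotients of $\HH_\lambda$ isomorphic to RKHAs.
\end{exmp}

\section{RKHAs with spectral synthesis}\label{sec:exist}

\begin{thm}\label{thm:exist}
Let $X$ be a compact metrizable space with $\dim X\le2m+1$. Then there is a unital RKHA $\HH\subset C(X)$ with $\sigma(\HH)=X$ and with synthesis of order $m$. If $\dim X\le2m$, then its kernel can be chosen real.
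\end{thm}

We put $n=2m+1$ in the \emph{complex case} and $n=2m$ in the \emph{real case}. Let $\PP_m$ be the space of complex polynomials of degree at most $m$ on $\CC^n$, and let $|P|$ be the Euclidean norm of the coefficients of $P$. We first choose coordinates $Z\colon\R^n\to\CC^n$. We then embed $X$ in a space $Y$ lying over $\R^n$, and build an algebra of functions on $Y$ that are locally close to polynomials in $Z$.

\subsection{The coordinates}

\begin{lem}\label{lem:generic}
There are a smooth $\mathbb Z^n$-periodic map $\Phi\colon\R^n\to\CC^n$ with $\Phi(0)=0$ and a number $\varepsilon>0$ with the following property. If $A\in M_n(\CC)$, $\norm A\le\varepsilon$ and $\Psi(y)=\Phi(y)+Ay$, then
\begin{enumerate}[(i)]
\item the matrix $\nabla\Psi(y)\in M_n(\CC)$ is invertible for all $y$;
\item for every nonzero $P\in\PP_m$, the zero set of $P\circ\Psi$ has $(n-1)$-dimensional Hausdorff measure zero.
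\end{enumerate}
\end{lem}

\begin{proof}
This is a transversality argument. Fix an integer $r>\dim_\R(M_n(\CC)\times\PP_m)$, and let $\mathcal T$ be the space of $\CC^n$-valued polynomials of degree at most $2r$ in $e^{2\pi iy_1},\dots,e^{2\pi iy_n}$. By Hermite interpolation, elements of $\mathcal T$ have arbitrary values and first derivatives at any $r$ points that are distinct modulo $\mathbb Z^n$. Let $R\subset\CC^n$ be the set of vectors whose real and imaginary parts span a line. It is a real submanifold of codimension $n-1$.

Let $\Sigma$ be the set of tuples $(\Phi,A,P,y^1,\dots,y^r)$ in $\mathcal T\times M_n(\CC)\times\PP_m\times(\R^n)^r$, with the $y^i$ distinct modulo $\mathbb Z^n$, for which $g=P\circ\Psi$ satisfies $g(y^i)=0$ and $\nabla g(y^i)\in R$ for all $i$. At such a tuple $\nabla P(\Psi(y^i))\ne0$, so $\Phi\mapsto(g(y^i),\nabla g(y^i))_i$ is a submersion there. Hence $\Sigma$ is a submanifold of codimension $r(n+1)$, and the choice of $r$ gives $\dim_\R\Sigma<\dim_\R\mathcal T$. Its projection to $\mathcal T$ is therefore a null set. Choose $\Phi$ outside this projection and close to $(e^{2\pi iy_l})_l$, so that (i) holds for small $\varepsilon$.

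Suppose that (ii) fails for some $A$, and take a counterexample $P$ of least degree. Some partial derivative of $P$ is nonzero and satisfies (ii). By (i), $\nabla g\ne0$ at all zeros of $g$ outside a set of $(n-1)$-dimensional measure zero. The zeros at which $dg$ has real rank two form a manifold of dimension $n-2$. So uncountably many zeros satisfy $\nabla g\in R$, and $r$ of them give a point of $\Sigma$ over $\Phi$. This is a contradiction. Finally, subtracting $\Phi(0)$ preserves (i) and (ii).
\end{proof}

In the complex case, let $\mathcal M$ be the compact family of maps $\Psi$ in the lemma, and fix $K>1$ with $\norm{\nabla\Phi}_\infty/(K-1)\le\varepsilon$. For a large integer $L$ put $\rho=K/L$ and
$$Z_j(x)=\sum_{i=0}^j\rho^i\Phi(L^ix),\qquad Z=\lim_{j\to\infty}Z_j .$$
In the real case put $K=1$, $\rho=1/L$, $Z_j(x)=Z(x)=x$ and $\mathcal M=\{\mathrm{id}\}$.

Constants denoted $C$ depend only on $n$, $\Phi$ and $K$, and never on $L$. A number $W\ge2$, also independent of $L$, is fixed in lemma~\ref{lem:hilbert}. The integer $L\ge24K$ is chosen last, and all statements below are made for sufficiently large $L$. Constants denoted $C_*$ may depend on $W$ and $L$. Since $n\le2m+1$,
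\begin{equation}\label{eq:small}
L^n\rho^{2m+2}\to0\qquad\text{as }L\to\infty .
\end{equation}

A \textbf{cube} of level $j\ge0$ and its \textbf{core} are sets of the form
$$Q=x_Q+L^{-j}(-6,6)^n,\qquad Q^\circ=x_Q+L^{-j}(-2,2)^n,\qquad x_Q\in L^{-j}\mathbb Z^n .$$
The children of $Q$ are the $L^n$ cubes of level $j+1$ with center in $x_Q+L^{-j}[0,1)^n$. They are contained in $Q^\circ$. If the cores of two cubes $Q,\tilde Q$ of the same level meet, then $\tilde Q^\circ\subset Q$. On $Q$ we use the variable $y=L^j(x-x_Q)$ and the maps
$$Z_Q=\rho^{-j}(Z-Z(x_Q)),\qquad\Psi_Q=\rho^{-j}(Z_j-Z(x_Q)).$$
As functions of $y$ they satisfy
\begin{equation}\label{eq:model}
|Z_Q-\Psi_Q|\le C\rho,\qquad\dist(\Psi_Q,\mathcal M)\le C/L\quad\text{in }C^{m+1}([-6,6]^n).
\end{equation}
Indeed, in the complex case $Z=Z_j$ on $L^{-j-1}\mathbb Z^n$. The term $i=j$ of $Z_j$ contributes $\Phi(y)$ to $\Psi_Q$, and the term $i=j-l$ contributes $K^{-l}\nabla\Phi(L^{j-l}x_Q)y+O(K^{-l}L^{-l})$.

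By \eqref{eq:model}, $Z_Q$ oscillates by at most $C\rho$ on each child of $Q$, and $(\nabla\Psi_Q)^{-1}$ is bounded by $C$. By the chain rule, the map taking $P\in\PP_m$ to the derivatives of order at most $m$ of $P\circ\Psi_Q$ at a point $y$ is then a triangular isomorphism, with
\begin{equation}\label{eq:jet}
|(\partial^\alpha P)(\Psi_Q(y))|\le C\max_{|\gamma|\le|\alpha|}|\partial^\gamma(P\circ\Psi_Q)(y)| .
\end{equation}
For the same reason $P\circ\Psi$ does not vanish identically on $(-6,6)^n$ when $P\ne0$ and $\Psi\in\mathcal M$. Compactness of $\mathcal M$ and \eqref{eq:model} now give
\begin{equation}\label{eq:norming}
C^{-1}|P|\le\sup_Q|P\circ Z_Q|\le C|P|,\qquad P\in\PP_m .
\end{equation}

The next lemma is the step that determines the two dimensions in theorem~\ref{thm:exist}.

\begin{lem}\label{lem:sublevel}
Fix $B\ge1$, and let $g=P\circ\Psi_Q$ with $P\in\PP_m$ and $B^{-1}\le|P|\le B$. Then, uniformly in $P$ and $Q$,
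$$L^n\rho^{2m}\int_{[0,1]^n\cap\{|g|\le B\rho\}}\big(|\nabla g|^2+\rho^2\big)\,dy\to0\qquad\text{as }L\to\infty .$$
\end{lem}

\begin{proof}
Let $D$ be a ball of radius $r\le1$ centered in $[0,1]^n$. Let $\eta\ge0$ be a smooth function that equals $1$ on $D$, is supported in the double of $D$, and satisfies $\eta+r|\nabla\eta|\le C$. Let $u$ be the real or imaginary part of $g$, and let $\tilde u$ be its truncation at $\pm2B\rho$. Then
$$\int_{D\cap\{|g|\le B\rho\}}|\nabla u|^2\le\int\eta\,\nabla\tilde u\cdot\nabla u=-\int\tilde u\,\operatorname{div}(\eta\nabla u)\le CB^2\rho\,r^{n-1}.$$
In the real case $L^n\rho^{2m}=1$, and this proves the lemma.

In the complex case $L^n\rho^{2m}=K^n/\rho$. Any sequence of such functions $g$ with $L\to\infty$ has a subsequence converging uniformly to some $P_\infty\circ\Psi$, where $P_\infty\ne0$ and $\Psi\in\mathcal M$. Given $\delta>0$, use lemma~\ref{lem:generic}(ii) to cover the zeros of the limit in $[0,1]^n$ by finitely many open balls as above with $\sum r_i^{n-1}<\delta$. Along the subsequence, the domain of integration is eventually contained in these balls. The upper limit of the expression in the lemma is therefore at most $CB^2\delta$, and $\delta$ is arbitrary.
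\end{proof}

In the complex case, smooth bump functions are not approximated well enough by polynomials in $Z$. We correct them by a subdivision scheme.

\begin{lem}\label{lem:partition}
For each $j\ge0$ there are continuous functions $\varphi_Q\colon\R^n\to\CC$, indexed by the cubes of level $j$, such that
\begin{enumerate}[(i)]
\item $\sum_Q\varphi_Q=1$, $|\varphi_Q|\le C$, and $\varphi_Q$ is supported in $x_Q+L^{-j}[-\frac32,\frac32]^n$;
\item on each cube of level $j+i$, $i\ge0$, we have $|\varphi_Q-P\circ Z|\le C(C\rho^{m+1})^i$ for some $P\in\PP_m$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix $\psi\in C_c^\infty((-1,1)^n)$ whose integer translates sum to $1$. For a cube $Q$ of level $l$ let $\psi_Q(x)=\psi(L^l(x-x_Q))$, and let $|P|_Q$ be the coefficient norm of $P(z)$ as a polynomial in $\zeta=\rho^{-l}(z-Z(x_Q))$. Two cubes of level $l$ are neighbors if their centers differ by at most $6L^{-l}$ in each coordinate. For a family $\mathbf P=(P_Q)$ in $\PP_m$, indexed by the cubes of level $l$, put
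$$e(\mathbf P)=\sup_{Q,\tilde Q\text{ neighbors}}|P_Q-P_{\tilde Q}|_Q,\qquad f_{\mathbf P}=\sum_Q\psi_QP_Q(Z),\qquad u=\sum_Q\psi_QP_Q(Z_l).$$
Suppose that $e=e(\mathbf P)$ is finite. On $Q$ we have $|f_{\mathbf P}-P_Q(Z)|\le Ce$, and $v=u-P_Q(Z_l)$ has $C^{m+1}$ norm at most $Ce$ in the variable $y$.

Define a family $\mathbf P'$ of level $l+1$ by requiring that $P'_{Q'}(Z_l)$ and $u$ have the same derivatives of order at most $m$ at $x_{Q'}$. Let $Q',Q''$ be neighbors of level $l+1$, let $Q$ be the parent of $Q'$, and let $y',y''$ be their centers in the variable of $Q$. Regard $T'=P'_{Q'}-P_Q$ and $T''=P'_{Q''}-P_Q$ as polynomials in $\zeta$. By \eqref{eq:jet} their coefficients are at most $Ce$. Since $|y'-y''|\le C/L$, Taylor's theorem for $v-T''\circ\Psi_Q$ at $y''$ gives
$$|\partial^\gamma((T'-T'')\circ\Psi_Q)(y')|=|\partial^\gamma(v-T''\circ\Psi_Q)(y')|\le CeL^{|\gamma|-m-1},\qquad|\gamma|\le m .$$
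Using \eqref{eq:jet} again, together with $Z_Q(y')=\Psi_Q(y')$, we obtain
$$|P'_{Q'}-P'_{Q''}|_{Q'}\le C\sum_{|\alpha|\le m}\rho^{|\alpha|}eL^{|\alpha|-m-1}\le C\rho^{m+1}e .$$
Thus $e(\mathbf P')\le C\rho^{m+1}e\le e/2$. Comparing $f_{\mathbf P'}$ with $P'_{Q'}(Z)$ and $f_{\mathbf P}$ with $P_Q(Z)$ on $Q'$ also gives $\norm{f_{\mathbf P'}-f_{\mathbf P}}_\infty\le Ce$. Under iteration the functions $f_{\mathbf P},f_{\mathbf P'},\dots$ therefore converge uniformly. On each cube of level $l+i$ the limit is within $C(C\rho^{m+1})^ie$ of a function $P\circ Z$.

Let $\varphi_Q$ be the limit obtained from the family of level $j$ that equals $1$ at $Q$ and $0$ elsewhere. The step from level $l$ to level $l+1$ moves the centers of the nonzero entries by at most $L^{-l}$ in each coordinate. As $\sum_{l\ge j}L^{-l}\le\frac32L^{-j}$, the support is as claimed. The scheme is linear and local and preserves the constant family $1$, so $\sum_Q\varphi_Q=1$.
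\end{proof}

\subsection{The ambient space}

A box is a product of $n$ bounded open intervals. The following is a version of Pasynkov's embedding into a partial product \cite{Pas65}.

\begin{lem}\label{lem:embed}
Let $X$ be compact and metrizable with $\dim X\le n$. There are boxes $O_1,O_2,\dots$, with no two faces in a common hyperplane, such that $X$ embeds in
$$Y=\{(x,t)\in\R^n\times\R^{\mathbb N}:|t_i|=\dist(x,\R^n\setminus O_i)\text{ for all }i\}.$$
\end{lem}

\begin{proof}
Take $p\colon X\to\R^n$ as in (c). Let $a\ne b$ lie in the same fiber. Split this fiber into two compact sets that separate $a$ from $b$, and enclose them in disjoint open sets. By compactness, their union contains $p^{-1}(O)$ for some box $O\ni p(a)$. So there is a continuous $s\colon p^{-1}(O)\to\{\pm1\}$ with $s(a)\ne s(b)$. The pairs of points separated by $(O,s)$ form an open subset of $X\times X$. Hence a countable nonempty family of pairs $(O,s)$ separates all such $a,b$.

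Replace each $O$ by a sequence of boxes increasing to $O$, choosing the new boxes one at a time so that no two faces share a hyperplane. Enumerate the resulting pairs as $(O_i,s_i)$, and extend $s_i$ by zero. Then $a\mapsto\big(p(a),(s_i(a)\dist(p(a),\R^n\setminus O_i))_i\big)$ is continuous and injective.
\end{proof}

We regard $X$ as a subset of $Y$ and write $\pi\colon Y\to\R^n$ for the projection. Choose integers $\iota(j)\to\infty$ with $\iota(0)=0$ and $\iota(j+1)-\iota(j)\in\{0,1\}$. We let them grow so slowly that distinct parallel hyperplanes containing faces of $O_1,\dots,O_{\iota(j)}$ are more than $24L^{-j}$ apart. For a cube or core $B$ of level $j$ let
$$\Lambda(B)=\{i\le\iota(j):B\subset O_i\}.$$
Prescribing the signs of $t_i$ for $i\in\Lambda(B)$ partitions $\pi^{-1}(B)$ into finitely many open sets, each of which projects onto $B$. We call them \textbf{cells} if $B$ is a cube and \textbf{pieces} if $B$ is a core. The level of a cell $U$ is denoted $|U|$. We need three properties.
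\begin{enumerate}
\item[(P1)] If $B'\subset B$ and the level of $B'$ is at least that of $B$, then each cell or piece over $B'$ lies in a single one over $B$.
\item[(P2)] A cell of level $j$ meets at most $C$ cells of each level $i\le j$.
\item[(P3)] A cell of level $j$ meets at most $2^{n+1}$ cells over each cube of level $j+1$, and so at most $CL^n$ cells of level $j+1$.
\end{enumerate}
Property (P1) holds because $\Lambda(B)\subset\Lambda(B')$. For the others, let $Q,Q'$ be intersecting cubes of levels $i\le j$. If an index $l\le\iota(i)$ lies in exactly one of $\Lambda(Q)$ and $\Lambda(Q')$, then the connected set $Q\cup Q'$ meets $\partial O_l$. By the choice of $\iota$ this happens for at most $n$ indices. So $\Lambda(Q)\setminus\Lambda(Q')$ has at most $n$ elements, and $\Lambda(Q')\setminus\Lambda(Q)$ has at most $n+1$ elements if $j=i+1$. This proves (P2) and (P3).

The children of a cell $U$ over $Q$ are the cells contained in $U$ that lie over children of $Q$. By (P1), each cell of positive level has exactly one parent. We write $V\preceq U$ if $V$ is $U$ or a descendant of $U$.

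\subsection{The algebra}

Let $\PP=\{P\circ Z\circ\pi:P\in\PP_m\}$. For $S\subset Y$ put $\norm f_S=\sup_S|f|$ and $\beta_S(f)=\inf_{p\in\PP}\norm{f-p}_S$. For a cell $U$ let
$$N_U(f)^2=\norm f_U^2+\sum_{V\preceq U}W^{|V|-|U|}\beta_V(f)^2 .$$
Let $\mathcal A$ be the space of continuous functions on $Y$ for which
\begin{equation}\label{eq:norm}
\norm f^2=\sum_{|U|=0}N_U(f)^2=\sum_{|U|=0}\norm f_U^2+\sum_VW^{|V|}\beta_V(f)^2<\infty .
\end{equation}
We have $\norm f_Y\le\norm f$, and $\mathcal A$ is complete by Fatou's lemma.

\begin{lem}\label{lem:hilbert}
There is a choice of $W\ge2$, independent of $L$, for which $\mathcal A$ is an RKHS in an equivalent norm. In the real case its kernel is real.
\end{lem}

\begin{proof}
Let $S$ be a nonempty subset of a cell. Take a basis of $\PP|_S$, and choose interpolation nodes $a_i\in S$ at which the modulus of its determinant is at least half the supremum. By Cramer's rule the Lagrange functions are bounded by $2$ on $S$. So the interpolation projection $\Pi_S$ onto $\PP|_S$ satisfies
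\begin{equation}\label{eq:proj}
\norm{\Pi_Sg}_S\le C\max_i|g(a_i)|,\qquad\norm{g-\Pi_Sg}_S\le C\beta_S(g).
\end{equation}
For a cell $U$, let $F_U$ be the set of all nodes of the sets $U\cap U'$, where $U'$ ranges over the cells of level $|U|+1$ that meet $U$. These cells cover $U$, so
$$\norm g_U\le C\norm g_{F_U}+C\max_{U'}\beta_{U'}(g).$$
Apply this to $g=f$ at level zero, and at every level to $g=f-p$, where $p\in\PP$ is a best approximation on $F_U$. Squaring, summing and using (P2), we obtain
$$[f]^2\le\norm f^2\le C[f]^2+\frac CW\norm f^2,\qquad[f]^2=\sum_{|U|=0}\norm f_{F_U}^2+\sum_UW^{|U|}\beta_{F_U}(f)^2 .$$
Fix $W\ge2$ with $C/W\le1/2$. Then $[\,\cdot\,]$ is an equivalent norm on $\mathcal A$. By (P3) each $F_U$ has at most $C_*$ points. Replacing the maximum norm on each $F_U$ by the $\ell^2$ norm, also in the definition of $\beta_{F_U}$, gives an equivalent Hilbert space norm. In the real case $\PP$ is closed under conjugation, so conjugation is isometric and the kernel is real.
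\end{proof}

We continue to write $\norm{\cdot}$ for the norm \eqref{eq:norm}.

\begin{lem}\label{lem:product}
$\mathcal A$ is an RKHA, and $N_U(fg)\le C_*N_U(f)N_U(g)$ for all $f,g\in\mathcal A$ and all cells $U$.
\end{lem}

\begin{proof}
Let $F$ be a bounded function on $Y\times Y$, with diagonal $F^\delta(a)=F(a,a)$. For a cell $V$, let $b_V$ be the uniform distance on $V\times V$ from $F$ to $\PP\otimes\PP$. Let $h_V$ be the distance to the subspace of polynomials of total degree at most $m$ in $(Z(\pi a),Z(\pi b))$. Then $\beta_V(F^\delta)\le h_V$. We claim that each child $V'$ of $V$ satisfies
\begin{equation}\label{eq:child}
h_{V'}\le C\rho^{m+1}h_V+b_V .
\end{equation}
After subtracting a polynomial of total degree at most $m$, we may assume $\sup_{V\times V}|F|=h_V$. Let $Q=\pi(V)$, and write a best approximation from $\PP\otimes\PP$ as $R(Z_Q,Z_Q)$. It is bounded by $2h_V$ on $Q\times Q$. Applying \eqref{eq:norming} in each variable, the coefficients of $R$ are at most $Ch_V$. Since $Z_Q$ oscillates by at most $C\rho$ over $V'$, replacing $R$ by a Taylor polynomial of degree $m$ proves \eqref{eq:child}.

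By (P3) and \eqref{eq:small}, the sum over the children of $V$ satisfies $W\sum_{V'}h_{V'}^2\le\frac12h_V^2+C_*b_V^2$. Summing over the generations below $U$ gives
\begin{equation}\label{eq:diag}
N_U(F^\delta)^2\le3\sup_{U\times U}|F|^2+C_*\sum_{V\preceq U}W^{|V|-|U|}b_V^2 .
\end{equation}
For a finite sum $F=\sum_is_if_i\otimes g_i$ we estimate $b_V$ from the identity
\begin{equation}\label{eq:split}
F-(\Pi_V\otimes\Pi_V)F=\sum_is_i\big[(f_i-\Pi_Vf_i)\otimes g_i+\Pi_Vf_i\otimes(g_i-\Pi_Vg_i)\big].
\end{equation}
For $F=f\otimes g$, it follows from \eqref{eq:proj} that $b_V\le C\beta_V(f)\norm g_V+C\norm f_V\beta_V(g)$. With \eqref{eq:diag} this proves the inequality for $N_U$.

Now write any element of the algebraic tensor square of $\mathcal A$ in Schmidt form, so that $s_i\ge0$ and $(f_i)$, $(g_i)$ are orthonormal. The functionals $f\mapsto f(a)$ and $f\mapsto\Pi_Vf(a)$ are uniformly bounded on $\mathcal A$. By Bessel's inequality, $\sum_i|g_i(a)|^2$ and $\sum_i|\Pi_Vf_i(a)|^2$ are at most $C_*$. Cauchy--Schwarz and \eqref{eq:split} give
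$$\sup_{U\times U}|F|^2\le C_*\sum_is_i^2\norm{f_i}_U^2,\qquad b_V^2\le C_*\sum_is_i^2\big(\beta_V(f_i)^2+\beta_V(g_i)^2\big).$$
Summing \eqref{eq:diag} over $|U|=0$ yields $\norm{F^\delta}^2\le C_*\sum_is_i^2$. Hence $\Delta^*$ is bounded.
\end{proof}

Call a cell $U$ \textbf{critical} for $f$ if $0$ lies in the convex hull of $f(U)$. A cell that contains a zero of $f$ is critical, and so is the parent of a critical cell. The following Hardy-type inequality is the source of synthesis.

\begin{lem}\label{lem:hardy}
For $f\in\mathcal A$ let $a_j=W^j\sum\norm f_U^{2m}$, where the sum is over the critical cells of level $j$. Then $\sum_ja_j\le C_*\norm f^{2m}$.
\end{lem}

\begin{proof}
We show that for every cell $U$ the sum over its critical children satisfies
\begin{equation}\label{eq:contract}
W\sum_{U'}\norm f_{U'}^{2m}\le\tfrac12\norm f_U^{2m}+C_*\beta_U(f)^{2m}.
\end{equation}
We may assume $\norm f_U=1$. If $\beta_U(f)>\rho^2$, then \eqref{eq:contract} follows from (P3). Otherwise let $Q=\pi(U)$, and choose $P\in\PP_m$ with $|f-P\circ Z_Q\circ\pi|\le\rho^2$ on $U$. By \eqref{eq:norming}, $C^{-1}\le|P|\le C$. Put $g=P\circ\Psi_Q$.

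Let $U'$ be a critical child over $Q'$, and let $y$ be any point of $Q'$, written in the variable of $Q$. Throughout $Q'$ the map $Z_Q$ is within $C\rho$ of $\Psi_Q(y)$. Moreover $|\nabla P(\Psi_Q(y))|\le C|\nabla g(y)|$. Expanding $P$ about $\Psi_Q(y)$ gives
$$|f-g(y)|\le C\rho\big(|\nabla g(y)|+\rho\big)\qquad\text{on }U' .$$
Since $0$ is in the convex hull of $f(U')$ and $|\nabla g|\le C$, it follows that
$$|g(y)|\le C\rho,\qquad\norm f_{U'}^{2m}\le C\rho^{2m}\big(|\nabla g(y)|^2+\rho^2\big).$$
Average over $y\in y'+[0,1/L)^n$, where $y'$ is the center of $Q'$. As $Q'$ varies these sets partition $[0,1)^n$, and at most $2^{n+1}$ children lie over each $Q'$. Hence
$$W\sum_{U'}\norm f_{U'}^{2m}\le CWL^n\rho^{2m}\int_{[0,1]^n\cap\{|g|\le C\rho\}}\big(|\nabla g|^2+\rho^2\big)\,dy .$$
By lemma~\ref{lem:sublevel} this is at most $1/2$ for large $L$, independently of $f$ and $U$. This proves \eqref{eq:contract}.

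Now let $\norm f\le1$. Then $a_0\le1$, and \eqref{eq:contract} gives $a_{j+1}\le\frac12a_j+C_*W^j\sum_{|U|=j}\beta_U(f)^2$. Summing over $j$ proves the lemma.
\end{proof}

We now prove theorem~\ref{thm:exist}.

\begin{proof}[Proof of theorem~\ref{thm:exist}]
For a piece $G$ over $Q^\circ$ put $\varphi_G=1_G\cdot(\varphi_Q\circ\pi)$. At each level these functions form a continuous, locally finite partition of unity on $Y$, and the support of $\varphi_G$ lies in $G$. We claim that if $\chi$ is a sum of finitely many distinct $\varphi_G$ of level $j$, then
\begin{equation}\label{eq:cutoff}
N_U(\chi)\le C\qquad\text{for all cells }U\text{ of level }j .
\end{equation}
At most $C$ cubes $Q$ contribute to $\chi$ on $U$, so we may assume that all the pieces lie over one core $Q^\circ$. A cube of level greater than $j$ that meets the support of $\varphi_Q$ is contained in $Q^\circ$. By (P1), on each cell $V$ of level $j+i$ with $i\ge1$, the function $\chi$ is therefore either $0$ or $\varphi_Q\circ\pi$. Lemma~\ref{lem:partition} gives $\beta_V(\chi)\le C(C\rho^{m+1})^i$. Hence $N_U(\chi)^2\le C\sum_{i\ge0}(CWL^n\rho^{2m+2})^i$, and \eqref{eq:cutoff} follows from \eqref{eq:small}. Only finitely many cells of level at most $j$ meet the support of $\chi$, so also $\chi\in\mathcal A$.

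Let $\HH=\mathcal A(X)$. It is an RKHA of continuous functions, with a real kernel in the real case. It contains $1$, since finitely many $\varphi_G$ sum to $1$ on $X$. Two distinct points of $Y$ differ in their projections or in the sign of some $t_i$, so for large $j$ no piece of level $j$ contains both. Thus the $\varphi_G$ separate points, and $\HH$ is a Hilbert function algebra on $X$.

Let $E\subset X$ be closed. An element of $I(E)$ is the restriction of some $f\in\mathcal A$ that vanishes on $E$, and we may assume $\norm f\le1$. Let $\chi_j$ be the sum of the $\varphi_G$ over the pieces of level $j$ that meet $E$, and put $g_j=\chi_jf^m$. Then $\chi_j=1$ near $E$, so $f^m-g_j$ vanishes near $E$. We show that $\norm{g_j}\to0$.

By (P1), each piece used in $\chi_j$ lies in a critical cell of level $j$. So for every cell $V$ we have $\beta_V(g_j)^2\le\norm{g_j}_V^2\le C\sum\norm f_U^{2m}$, where the sum is over the critical cells $U$ of level $j$ that meet $V$. By (P2), the terms of level at most $j$ in \eqref{eq:norm} contribute at most $C\sum_{i\le j}W^{i-j}a_j\le Ca_j$ to $\norm{g_j}^2$.

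Next let $V$ be a cell of level greater than $j$ on which $g_j$ is not identically zero. Let $U$ be its ancestor of level $j$, and $Q=\pi(U)$. Then $V$ meets a piece $G$ used in $\chi_j$, say over $\tilde Q^\circ$. As $\pi(V)\subset Q^\circ$, the two cores meet, so $\tilde Q^\circ\subset Q$. By (P1), $G\subset U$, and so $U$ is critical. By lemma~\ref{lem:product} and \eqref{eq:cutoff}, the terms of level greater than $j$ contribute at most
$$W^j\sum_UN_U(g_j)^2\le C_*W^j\sum_UN_U(f)^{2m},$$
with both sums over the critical cells of level $j$. Since $\norm f\le1$,
$$N_U(f)^{2m}\le2^m\Big(\norm f_U^{2m}+W^{-j}\sum_{V\preceq U}W^{|V|}\beta_V(f)^2\Big).$$
Altogether
$$\norm{g_j}^2\le C_*a_j+C_*\sum_{|V|\ge j}W^{|V|}\beta_V(f)^2 ,$$
which tends to zero by lemma~\ref{lem:hardy}. Restricting to $X$ gives $f^m|_X\in J(E)$. So $\HH$ has synthesis of order $m$, and $\sigma(\HH)=X$ by lemma~\ref{lem:basic}.
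\end{proof}

\subsection{RKHSs that are lattices}

We end with the corresponding question for the order structure of $C(X,\R)$. Here no algebra structure is assumed. Write $f^+=\max(f,0)$.

\begin{thm}\label{thm:lattice}
Let $X$ be compact and metrizable. There is a real RKHS $\HH\subset C(X,\R)$ that contains the constants, separates points and is closed under $f\mapsto f^+$ iff $\dim X\le2$.
\end{thm}

\begin{proof}
Let $\dim X\le2$, and take $\mathcal A$ from the real case with $m=1$. Let $f\in\mathcal A$ be real-valued. On a cell $U$ that is not critical, $f$ has constant sign, so $\beta_U(f^+)\le\beta_U(f)$. On a critical cell, $\beta_U(f^+)\le\norm f_U$. Lemma~\ref{lem:hardy} gives $\norm{f^+}\le C_*\norm f$. So the real-valued elements of $\mathcal A(X)$ form the required space.

Conversely, suppose that $\HH$ exists and $\dim X\ge3$. Choose $E$ and $\phi\colon E\to S^2$ as in (a). By the lattice form of the Stone--Weierstrass theorem, the open set of $w\in\HH^3$ with $\sup_E|w-\phi|<1$ is nonempty. The sets $\{f:\norm{f^+}_\HH\le M\}$, $M\in\mathbb N$, cover $\HH$ and are closed by weak compactness of balls. By the Baire category theorem we can choose $w$ so that $f\mapsto f^+$ is bounded on a neighborhood of $w_1$ in $\HH$.

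As in the proof of theorem~\ref{thm:bound}, Lebesgue measure on a ball about $0$ lifts through $w$ to a measure $\mu$. Apply lemma~\ref{lem:HS} to the complexification of $\HH$, with $m=1$ and $\KK=\R$, and choose $\theta$ close to $(1,0,0)$. Put $v=\theta\cdot w$ and $\tau=T_\theta1$, which is positive near $0$. For real $b$ near $0$, the map $b\mapsto(v-b)^+$ is bounded in $\HH$ and pointwise continuous, hence weakly continuous. Also $T_\theta((v-b)^+)(a)=(a-b)^+\tau(a)$. With $\xi_1$ as in \eqref{eq:xi}, for almost every $a$ and all rational $b$ we therefore have
$$\xi_1(a)\big((v-b)^+\big)=\begin{cases}\tau(a)+(a-b)\tau'(a)&\text{if }b<a,\\0&\text{if }b>a.\end{cases}$$
Letting $b\to a$ from both sides gives $\tau(a)=0$ for almost every $a$ near $0$, which is a contradiction.
\end{proof}

\end{document}
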